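\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\II}{\mathbf I}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{Vanishing of quantum KdV Hamiltonians in the minimal models $M(2,k+2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum KdV hierarchy has one local Hamiltonian of each odd spin. Since the work of Freund, Klassen and Melzer \cite{FKM89}, it has been expected that the Hamiltonians which vanish in the Virasoro minimal model $M(2,k+2)$ are exactly those of spin divisible by $k$. We prove this for all odd $k\geq3$ and all spins. In particular, the scaling Lee--Yang model has a nonzero local integral of motion of every spin coprime to $6$. We also prove the vanishing statement for the minimal models $W_n(n,n+k)$ of every rank.
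\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{Local charges, quantum KdV Hamiltonians and minimal models.}

Let $V$ be a vertex operator algebra over $\C$, with conformal vector $\omega$ and translation operator $\partial$. Put $\LL(V)=V/\partial V$ and write $\int P$ for the class of $P$. This is a Lie algebra with bracket $[\int P,\int Q]=\int P_{(0)}Q$. If $P$ has weight $s+1$, we call $\int P$ a \emph{local charge of spin $s$}. Zhu's passage to the cylinder \cite{Zhu96} makes $\LL(V)$ act on every $V$-module, with $\int\omega$ acting as $L_0-c/24$.

Let $\Vir_c$ be the universal Virasoro vertex algebra, where $c\neq1$. For each odd $s\geq1$ there is a unique local charge of spin $s$ of the form
\[
I_s=\int\left(\omega^{(s+1)/2}+\text{monomials containing derivatives of }\omega\right)
\]
that commutes with $I_3=\int\omega^2$. Products are normally ordered. These are the \emph{quantum KdV Hamiltonians}. Feigin and Frenkel \cite{FF96} proved their existence for generic $c$; for special $c$, see Remark~\ref{rem:kdv}.

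For odd $k\geq3$, the \emph{minimal model} $M(2,k+2)$ is the simple quotient $V_k$ of $\Vir_c$ at
\[
c=c_k:=1-\frac{3k^2}{k+2}.
\]
The kernel of $\Vir_{c_k}\to V_k$ is generated by a singular vector $\chi$ of weight $k+1$. The irreducible $V_k$-modules have highest weights $h_{1,j}$, where $1\leq j\leq k+1$ and
\[
h_{1,j}-\frac{c_k}{24}=\frac{(k+2-2j)^2}{8(k+2)}-\frac1{24},
\]
see \cite{Wan93}. The highest weight vector with $j=(k+1)/2$ is the \emph{ground state}. The case $k=3$ is the Lee--Yang model.

\subsubsection{Previous work.}

The $I_s$ are conserved under the perturbation by the field $\phi_{1,3}$, in the sense of Zamolodchikov \cite{Zam89}, but some of them become zero in $V_k$. The scattering theories proposed by Cardy and Mussardo \cite{CM89} for $k=3$, and by Freund, Klassen and Melzer \cite{FKM89} in general, allow exactly the odd spins not divisible by $k$. This leads to the conjecture that $I_s$ vanishes in $V_k$ precisely when $k\mid s$; see also \cite{EY90}.

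Di Francesco and Mathieu \cite{DM92} settled the spin $s=k$ by showing that $\int\chi$ is conserved. Mathieu and Watts \cite{MW96} studied conserved singular vectors in other algebras. For higher multiples of $k$, the physics literature offers an explanation by level-rank duality \cite{KNS91}: $V_k$ is also a quotient of the $W$-algebra of $\mathfrak{sl}_k$, whose hierarchy has no spins divisible by $k$. This is not a proof, because it presupposes that the two hierarchies agree in the common quotient. Recent computations comparing the two descriptions appear in \cite{KP25}.

On the side of non-vanishing, the eigenvalues of the $I_s$ are predicted by the thermodynamic Bethe ansatz \cite{Zam90,BLZ96} and the ODE/IM correspondence \cite{DT99}. See \cite{ADKST26} for recent work on the Lee--Yang model. We know of no earlier proof of either half of the conjecture for all spins, even when $k=3$.

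\subsubsection{Present work.}

We prove both halves by interpolation. For the vanishing, we interpolate in the rank. Level-rank duality does identify the two hierarchies when one rank is large compared to the spin, and the conclusion is then continued to rank $2$. For the non-vanishing, we interpolate in the spin and the central charge, starting from charges in lattice vertex algebras whose eigenvalues are determined by their zeros.

Both arguments use the fact that a commuting Hamiltonian is determined by its leading term. For one classical field this is a lemma of Buryak \cite{Bur15}. Uniqueness of this kind is combined with interpolation from forced zeros in \cite{BRS25}, for hierarchies defined by Hodge integrals.

\subsection{Polynomiality in the rank}

Let $n\geq2$ and $\hbar\in\C^\times$. Consider free fields $u_1,\dots,u_n$ with
\[
u_i(z)u_j(w)\sim\frac{\hbar\,(\delta_{ij}-1/n)}{(z-w)^2},\qquad \sum_i u_i=0,
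\]
and identify their vacuum module with the commutative ring of differential polynomials in the $u_i$. Define $U_j$ by
\begin{equation}\label{eq:miura}
(\partial+u_1)\cdots(\partial+u_n)=\partial^n+\sum_jU_j\,\partial^{n-j}.
\end{equation}
The fields $U_2,\dots,U_n$ freely generate a vertex algebra $W_n^\hbar$. It is the principal $W$-algebra of $\mathfrak{sl}_n$ at a level $\ell$ with $\hbar=(\ell+n)/(\ell+n-1)^2$, see \cite{FL88,AM17}. Its conformal vector is $\omega=-U_2/\hbar$, and $c=(n-1)(1-n(n+1)/\hbar)$. In particular, $W_2^\hbar=\Vir_{1-6/\hbar}$.

Write a local charge in ordered monomials in the $\partial^aU_j$. Its \emph{leading term} is the part without derivatives, viewed as a polynomial in the $U_j$.

\begin{prop}\label{prop:poly}
There is a vertex algebra $\WW$ over $\C[N^{\pm1},\hbar^{\pm1}]$, freely generated by $U_2,U_3,\dots$, whose specialization at each integer $N=n\geq2$ maps onto $W_n^\hbar$, with $U_j\mapsto0$ for $j>n$. For each $s\geq1$, there is a unique $\II_s\in\LL(\WW)$ of spin $s$ that commutes with $\int U_3$ and has leading term
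\[
f_s=[t^{s+1}]\Big(1+\sum_{j\geq2}U_jt^j\Big)^{s/N}.
\]
The $\II_s$ commute with each other.
\end{prop}

The algebra $\WW$ is the Miura form of $W_\infty$ studied in \cite{Pro15}. The point needed below is that $\II_s$ has no poles in $(N,\hbar)\in(\C^\times)^2$.

\begin{rem}\label{rem:kdv}
For odd $s$, the image of $f_s$ in rank $2$ is $\binom{s/2}{(s+1)/2}U_2^{(s+1)/2}\neq0$. Thus a multiple of the image of $\II_s$ has the defining properties of $I_s$, for every $c\neq1$. Uniqueness of $I_s$ follows from Lemma~\ref{lem:hopf}, applied to the term with fewest derivatives in the difference of two such charges.
\end{rem}

\subsection{Main result}

\begin{thm}[main theorem]\label{thm:main}
Let $k\geq3$ and $s\geq1$ be odd. The image of $I_s$ in $\LL(V_k)$ is zero if and only if $k$ divides $s$.
\end{thm}

The proof is given in Section~\ref{sec:main}.

\subsection{Formulation in terms of singular vectors and perturbed models}

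\subsubsection{Singular vectors.}

Equivalently, $I_s$ has a density in the Virasoro submodule generated by $\chi$ exactly when $s=k,3k,5k,\dots$

\subsubsection{Perturbed models.}

Let $\phi$ be the highest weight vector of the irreducible module $L(c_k,h_{1,3})$. A \emph{local integral of motion} of the $\phi_{1,3}$ perturbation is a charge $\int P\in\LL(V_k)$ such that $P_{(0)}\phi\in L_{-1}L(c_k,h_{1,3})$.

\begin{cor}\label{cor:im}
The $\phi_{1,3}$ perturbation of $M(2,k+2)$ has nonzero, mutually commuting local integrals of motion of all odd spins not divisible by $k$. For the Lee--Yang model, these are all the spins coprime to $6$.
\end{cor}

We make no claim about integrals of motion outside the KdV family.

\subsection{Relation with minimal models of higher rank}

Let $W_n(n,n+k)$ denote the simple quotient of $W_n^\hbar$ at $\hbar=n(n+k)/k^2$, that is, at $\ell+n=n/(n+k)$. For odd $k$ we have $W_2(2,k+2)=V_k$.

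\begin{prop}\label{prop:vanish}
Let $n\geq2$ and $k\geq3$ be integers. If $k$ divides $s$, then the image of $\II_s$ in $\LL(W_n(n,n+k))$ is zero.
\end{prop}

Section~\ref{sec:poly} contains the proofs of Propositions~\ref{prop:poly} and~\ref{prop:vanish}.

\subsection{A closed formula for the ground state eigenvalue}\label{subsec:formula}

Fix an odd $k\geq3$. By \cite{Sib75}, the equation
\begin{equation}\label{eq:ode}
\psi''=(x^k+E)\psi
\end{equation}
has a unique solution $\psi(x,E)$, entire in both variables, such that
\[
\psi\sim x^{-k/4}\exp\Big(-\frac{2x^{(k+2)/2}}{k+2}\Big),\qquad x\to\infty,\quad|\arg x|<\frac{3\pi}{k+2}.
\]
Put $\zeta=e^{2\pi i/(k+2)}$. The functions $\psi_j(x,E)=\zeta^{j/2}\psi(\zeta^{-j}x,\zeta^{2j}E)$ also solve \eqref{eq:ode}. Their Wronskians define
\[
T_a(E)=\frac1{2i}\Wr(\psi_0,\psi_{a+1})(-\zeta^{-a-1}E),\qquad Y_a=T_{a-1}T_{a+1}.
\]
For $E\geq0$, we regard these as functions of $\lambda=E^{(k+2)/(2k)}$.

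\begin{prop}\label{prop:formula}
Let $s=2d-1$ be odd and not divisible by $k$. The eigenvalue of $I_s$ on the ground state is
\begin{equation}\label{eq:formula}
-\frac{k\,d!\,\Gamma(1+s/k)}{\pi^{3/2}(2k+4)^d\,\Gamma(s/2+s/k)}\sum_{a=1}^{k-1}\sin\frac{\pi as}{k}\int_0^\infty\lambda^{s-1}\log\Big(1+\frac1{Y_a}\Big)d\lambda.
\end{equation}
Moreover, there is a constant $\mu>0$ such that, with $\mu_a=\mu\sin(\pi a/k)$,
\begin{equation}\label{eq:bounds}
Y_a=Y_{k-a}\geq e^{\mu_a\lambda}\quad(1\leq a\leq k-1),\qquad Y_1\leq3e^{\mu_1\lambda}.
\end{equation}
\end{prop}

Formula~\eqref{eq:formula} is the ground state case of the prediction of \cite{BLZ96,DT99}. We derive it from the definition of $I_s$ in Section~\ref{sec:formula}.

\section{Proof of Proposition~\ref{prop:poly} and Proposition~\ref{prop:vanish}}\label{sec:poly}

We begin with two lemmas on classical conservation laws. The \emph{differential degree} of a monomial is its total number of derivatives. A density is \emph{conserved} by a flow $D_t$ if its image under $D_t$ is a total derivative.

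\begin{lem}\label{lem:hopf}
Let $a(u)$ be holomorphic near $u_0$, with $a'(u_0)\neq0$. Let $X$ be a polynomial in $u',u'',\dots$ of differential degree $j\geq1$, with coefficients holomorphic in $u$ near $u_0$. If $X$ is conserved by $D_tu=a(u)u'$, then $\delta X/\delta u=0$.
\end{lem}

\begin{proof}
In the coordinate $v=a(u)$, the flow is $D_tv=vv'$. The variational derivative $G=\delta X/\delta v$ has differential degree $j$ and satisfies the adjoint linearized equation $(D_t-v\partial)G=0$. The derivation $D_t-v\partial$ acts by
\[
v\mapsto0,\qquad v'\mapsto(v')^2,\qquad v^{(i)}\mapsto(i+1)v'v^{(i)}+(\text{terms without }v')\quad(i\geq2).
\]
It multiplies each monomial of $G$ of maximal degree in $v'$ by a positive multiple of $v'$, up to terms of smaller degree in $v'$. Hence $G=0$.
\end{proof}

\begin{lem}\label{lem:system}
Let $n\geq3$, and consider on the hyperplane $\sum u_i=0$ the flow
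\begin{equation}\label{eq:flow}
D_tu_i=\partial\Big(u_i^2-\frac1n\sum_ju_j^2\Big).
\end{equation}
\begin{enumerate}
\item A conserved differential polynomial of differential degree $j\geq1$ has zero variational derivative.
\item Let $f\neq0$ be a conserved symmetric polynomial in the $u_i$, homogeneous of degree $s+1\geq2$. Then $n\nmid s$, and $f$ is proportional to $[t^{s+1}]\prod_i(1+u_it)^{s/n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Expand around the point whose coordinates $u_a$ are the roots of $\Lambda(z)=z^n-nz$. For each of the $n-1$ distinct critical points $q$ of $\Lambda$, the vector $e_a=(u_a-q)^{-1}$ lies in the hyperplane. It is an eigenvector of the linearized flux, with eigenvalue $2q$. The linearized flux is symmetric, so these vectors form an orthogonal basis. In the corresponding coordinates $\rho_1,\dots,\rho_{n-1}$,
\[
D_t\rho_i=2q_i\rho_i'+\partial(\text{quadratic terms}).
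\]
The coefficient of $\rho_i^2$ in the $i$th equation is $\sum e_a^3/\sum e_a^2$. It is nonzero, because $2\sum e_a^3=-\Lambda'''(q_i)/\Lambda(q_i)\neq0$.

Suppose the density is not a total derivative. Let $X$ be its component of least degree $m$ in the $\rho$'s that is not one. Then $m\geq2$, and $X$ is conserved by the linear flow. Modulo total derivatives, a multihomogeneous component of $X$ is described by its Fourier symbol, a polynomial on the hyperplane $\xi_1+\dots+\xi_m=0$. The linear flow multiplies the symbol by $2\sum_bq_{i(b)}\xi_b$, where $i(b)$ is the index of the $b$th factor. This linear form is nonzero unless all the indices agree. Therefore $X\equiv\sum_iX_i$, where $X_i$ involves only $\rho_i$.

Now take the conservation equation in degree $m+1$, and set $\rho_l=0$ for $l\neq i$. The linear flow contributes a total derivative. What remains says that $X_i$ is conserved by $D_t\rho_i=\rho_i\rho_i'$. By Lemma~\ref{lem:hopf}, every $X_i$ is a total derivative, a contradiction.

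(2) Extend $f$ to a translation invariant polynomial on $\C^n$, and denote partial derivatives by subscripts. Conservation means that $\sum f_iu_i\,du_i$ is closed on the hyperplane. Thus $(u_i-u_j)f_{ij}=\beta_i-\beta_j$ for some functions $\beta_i$ with sum zero. Summing over $j$ and using Euler's identity gives $\beta_i=-\sigma f_i$, where $\sigma=s/n$. The resulting equations hold on all of $\C^n$ by translation invariance. Writing $f=\sum c_\nu u^\nu/\nu!$, they become
\begin{equation}\label{eq:epd}
(\nu_j-\sigma)\,c_{\nu+\mathbf e_i}=(\nu_i-\sigma)\,c_{\nu+\mathbf e_j},\qquad|\nu|=s.
\end{equation}
If $\sigma\notin\Z$, these relations determine $f$ up to a scalar, and the stated polynomial satisfies them.

Suppose $\sigma\in\Z$. Translation invariance gives $\sum_ic_{\nu+\mathbf e_i}=0$. By symmetry, the coefficient indexed by any permutation of $(\sigma+1,\sigma,\dots,\sigma)$ is therefore zero. Every other index $\gamma$ of size $s+1$ has entries $\gamma_i>\sigma>\gamma_j$. By \eqref{eq:epd}, $c_\gamma$ is then a multiple of $c_{\gamma-\mathbf e_i+\mathbf e_j}$. Induction on $\sum_i\max(\gamma_i-\sigma,0)$ gives $f=0$.
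\end{proof}

Filter $W_n^\hbar$ decreasingly by differential degree in the generators. The associated graded ring is the ring of differential polynomials in the elementary symmetric functions of the $u_i$. In positive weight $\partial$ is injective on it, so its quotient by $\partial$ is the associated graded space of $\LL(W_n^\hbar)$. By Wick's theorem, $(U_3)_{(0)}$ raises the filtration by one and induces $\hbar D_t$, with $D_t$ as in \eqref{eq:flow}. Variational derivatives in the $u_i$ vanish if and only if those in the $U_j$ do. Applying Lemma~\ref{lem:system} to the first nonzero graded component of a charge, we obtain the following.

\begin{lem}\label{lem:rigid}
Let $n\geq3$ and $\hbar\neq0$. If a nonzero charge of spin $s\geq1$ in $\LL(W_n^\hbar)$ commutes with $\int U_3$, then $n\nmid s$ and its leading term is a nonzero multiple of $f_s$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
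We first construct $\WW$. For the moment treat $u_1,\dots,u_N$ as independent, so that $U_1=\sum u_i$ is an additional central generator. By \eqref{eq:miura}, $U_j$ is a finite sum of expressions
\[
\sum_{1\leq i_1<\dots<i_m\leq N}P(i_1,\dots,i_m)\,\partial^{a_1}u_{i_1}\cdots\partial^{a_m}u_{i_m},
\]
with polynomials $P$ independent of $N$. Fix $D$. Compute any iterated product of the $U_j$ by Wick's theorem, and then set $u_i=0$ for $i>D$. Each coefficient is a finite combination of powers of $\hbar$ and $1/N$ with sums of polynomials over chains of indices in $\{D+1,\dots,N\}$. It is therefore given, for all $N\geq D$, by one element of $R=\C[N^{\pm1},\hbar^{\pm1}]$.

After this restriction, the ordered monomials of weight at most $D$ have top degree terms that are linearly independent and do not depend on $N$ or $\hbar$. Hence the structure constants in the basis of ordered monomials are given by elements of $R$ for large $N$. They satisfy the vertex algebra identities, since they do so for all large integers $N$. Taking $D=n$ above shows that the relations they express also hold at $N=n$, for every $n\geq2$. We define $\WW$ as the quotient of the resulting algebra by the ideal generated by $U_1$.

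In the associated graded ring of $\WW$, introduce generators $b_j$ by
\[
1+\sum_{j\geq2}U_jt^j=\exp\Big(-N\sum_{j\geq2}b_j(-t)^j\Big).
\]
For integer $N$ we have $b_j=\sum_iu_i^j/(jN)$, and \eqref{eq:flow} becomes
\[
D_tb_j=2\,\partial b_{j+1}-2(j-1)\,b_{j-1}\partial b_2,\qquad b_1=0.
\]
This formula holds for all $N$ by polynomiality, and $N$ does not occur in it. So Lemma~\ref{lem:system}(1), for one large integer rank, shows that $[\int U_3,\cdot\,]$ is injective on charges of spin $s$ with zero leading term at \emph{every} point $(N,\hbar)\in(\C^\times)^2$.

Consequently, completing $f_s$ to a charge commuting with $\int U_3$ is a finite inhomogeneous linear system over $R$ whose matrix is injective at every point. Such a system has a unique solution over $R$ as soon as it is solvable on a Zariski dense set.

The theorem of Feigin and Frenkel \cite[Section 4.7]{FF96} states that, for integer $N$ and generic $\hbar$, the space $\LL(W_N^\hbar)$ contains nonzero commuting charges of all spins not divisible by $N$. For $N\geq3$, the one of spin $2$ is proportional to $\int U_3$, which spans that spin. For large $N$, Lemma~\ref{lem:rigid} shows that the one of spin $s$ solves our system after rescaling. These points are Zariski dense. This gives $\II_s$, and commutativity follows by density as well.
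\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
We use level-rank duality in the form proved by Linshaw \cite[Theorem 10.1]{Lin21}: for integers $N>k\geq3$ there is an isomorphism of simple vertex operator algebras
\begin{equation}\label{eq:levelrank}
W_N(N,N+k)\cong W_k(k,N+k).
\end{equation}
The right side is the simple quotient of $W_k^{\hbar'}$, where $\hbar'=k(N+k)/N^2$. Since $W_k^{\hbar'}$ is simple for generic $\hbar'$ \cite{Ara07}, its maximal ideal is zero in weights at most $s+3$ for all but finitely many $\hbar'$. Thus, for large $N$, we may identify the right side of \eqref{eq:levelrank} with $W_k^{\hbar'}$ in those weights.

The map from $\WW$ to the left side is surjective, so the image of $\int U_3$ is a nonzero multiple of $\int U_3\in\LL(W_k^{\hbar'})$. The image of $\II_s$ commutes with it. As $k\mid s$, this image is zero by Lemma~\ref{lem:rigid}. This proves the proposition for all large ranks.

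Choose a density $P\in\WW$ of $\II_s$, and restrict to the curve $\hbar=N(N+k)/k^2$. Apply to $P_{(0)}\omega$ any product of modes of the generators that takes it to weight zero. The result is a regular function of $N\in\C\setminus\{0,-k\}$. It vanishes for all large integers $N$, because $P_{(0)}\omega$ then lies in the maximal ideal. Hence it vanishes identically. At $N=n$, the vector $P_{(0)}\omega$ therefore generates a proper ideal, and is zero in $W_n(n,n+k)$.

In that algebra, skew-symmetry gives
\[
0=P_{(0)}\omega=\partial\Big(sP-\tfrac12\partial L_1P+\tfrac16\partial^2L_2P-\cdots\Big).
\]
The operator $\partial$ is injective in positive weight, so $P$ is a total derivative.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We distinguish three cases.

\subsubsection*{Case $1$: $k$ divides $s$.}

Apply Proposition~\ref{prop:vanish} with $n=2$, together with Remark~\ref{rem:kdv}.

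\subsubsection*{Case $2$: $s<k$.}

The map $\Vir_{c_k}\to V_k$ is bijective in weights at most $s+1$, so the image of $I_s$ is nonzero.

\subsubsection*{Case $3$: $s>k$ and $k\nmid s$.}

Here $s\geq5$. We show that the eigenvalue in Proposition~\ref{prop:formula} is nonzero. Let $J_a$ be the $a$th integral in \eqref{eq:formula}. From \eqref{eq:bounds} and the concavity of the logarithm,
\[
0<J_a\leq\Gamma(s)\mu_a^{-s},\qquad J_1\geq\log(4/3)\,\Gamma(s)\mu_1^{-s}.
\]
Since $s$ is odd, the terms $a$ and $k-a$ of the sum are equal. Also $|\sin(\pi as/k)|\leq a|\sin(\pi s/k)|$, and $\sin(\pi s/k)\neq0$. It therefore suffices to prove that
\begin{equation}\label{eq:estimate}
\sum_{a=2}^{(k-1)/2}a\,r_a^{-5}<\log\frac43=0.287\ldots,\qquad r_a=\frac{\sin(\pi a/k)}{\sin(\pi/k)}\geq1.
\end{equation}
For $k=3$ the sum is empty. For $k=5$ we have $r_2>1.6$, and the sum is less than $0.2$. For $k\geq7$ we have
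\[
r_2\geq2\cos\frac\pi7>1.8,\qquad r_3\geq1+2\cos\frac{2\pi}7>2.24,\qquad r_a\geq\frac{2a}\pi.
\]
The sum is then at most
\[
\frac2{1.8^5}+\frac3{2.24^5}+\Big(\frac\pi2\Big)^5\sum_{a\geq4}a^{-4}<0.106+0.054+0.072=0.232.
\]
This proves \eqref{eq:estimate}. So $I_s$ acts nontrivially on a $V_k$-module, and Theorem~\ref{thm:main} follows. \qed

\medskip

For the corollary and for the next section, we fix a free field realization. For $g\in\C^\times$, let $\mathcal H$ be the Heisenberg vertex algebra with $u(z)u(w)\sim2g/(z-w)^2$, and put
\begin{equation}\label{eq:ff}
\omega=\frac{u^2}{4g}+\frac{g-1}{2g}\,u',\qquad c=1-\frac{6(g-1)^2}{g}.
\end{equation}
Write $u=\varphi'$. The Fock vector $e^{a\varphi}$ is primary of weight $ga^2-(g-1)a$. We have $c=c_k$ at $g=1+k/2$.

\begin{proof}[Proof of Corollary~\ref{cor:im}]
Let $P$ be a density of $I_s$, and let $v=e^{\varphi/g}$ generate the Fock module $\mathcal F$. For generic $g$, the charges of \cite{FF96} are defined by commutation with $\int e^{\pm\varphi/g}$, so $P_{(0)}v\in L_{-1}\mathcal F$. Since $L_{-1}$ is injective on $\mathcal F$, this condition is closed in $g$. It therefore holds at $g=1+k/2$, where $v$ has weight $h_{1,3}=4/(k+2)-1$.

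Let $\mathcal F'$ be the Virasoro submodule generated by $v$. A homogeneous vector of $\mathcal F/\mathcal F'$ killed by $L_{-1}$ generates a finite dimensional $\mathfrak{sl}_2$-module. As $2h_{1,3}\notin\Z$, such a vector is zero. Hence $P_{(0)}v\in L_{-1}\mathcal F'$. Now pass to the irreducible quotient of $\mathcal F'$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of the closed formula for the ground state eigenvalue}\label{sec:formula}

We work in $\mathcal H$ on the cylinder. Let $v_p$ be the Fock highest weight vector on which the zero mode of $u$ is $p$. For $X\in\LL(\mathcal H)$, let $\langle X\rangle_p$ be the eigenvalue of $X$ on $v_p$. It is computed by Wick's theorem, with mean $p$ and regularized covariance
\begin{equation}\label{eq:wick}
2g\Big(\frac{e^{x-y}}{(e^{x-y}-1)^2}-\frac1{(x-y)^2}\Big).
\end{equation}
This covariance is even in $x-y$. So if $X$ has spin $s$, then $\langle X\rangle_p$ is a polynomial in $p$ of degree at most $s+1$ and parity $(-1)^{s+1}$. Its coefficient of $p^{s+1}$ is the coefficient of $u^{s+1}$ in $X$.

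For the Virasoro field \eqref{eq:ff}, $v_p$ is a highest weight vector with $h-c/24=p^2/(4g)-1/24$. The ground state eigenvalue is thus $\langle I_s\rangle_{1/2}$ at $g=1+k/2$. Finally, modulo total derivatives,
\begin{equation}\label{eq:I3}
(4g)^2I_3=\int\big(u^4+\gamma\,(u')^2\big),
\end{equation}
where $\gamma$ is a polynomial in $g$.

\subsection{Step 1: Rational dependence on the spin}

Call a charge of spin $s$ \emph{monic} if its coefficient of $u^{s+1}$ is $1$.

\begin{lem}\label{lem:rational}
Fix $j\geq0$ and $(s_0,g_0)\in\C\times\C^\times$. There is a regular function $\epsilon_j(s,g)$ on a Zariski neighborhood of $(s_0,g_0)$ with the following property. If $(s,g)$ lies in this neighborhood and $X\in\LL(\mathcal H)$ is a monic charge of spin $s\geq1$ commuting with $I_3$, then
\[
[p^{s+1-j}]\langle X\rangle_p=\epsilon_j(s,g).
\]
\end{lem}

\begin{proof}
Allow complex powers of the undifferentiated field $u$. Call a monomial \emph{reduced} if its highest derivative occurs at least twice. In differential degree at least $2$, integration by parts turns each monomial into a combination of reduced ones. The coefficients are polynomial in the exponent of $u$. A nonzero combination $Z$ of reduced monomials has nonzero variational derivative: if $u^{(m)}$ is its highest derivative, the coefficient of $u^{(2m)}$ is $\pm\partial^2Z/\partial(u^{(m)})^2$. So the reduced monomials form a basis modulo total derivatives.

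Write $X=\int(u^{s+1}+X_2+X_3+\cdots)$, with $X_i$ reduced of differential degree $i$. The components of $[I_3,X]=0$ of differential degrees $3,\dots,j+1$ form an inhomogeneous linear system for the coefficients of $X_2,\dots,X_j$. By Wick's theorem and \eqref{eq:I3}, its entries are polynomial in $s$ and $g$. It is block triangular, and its diagonal blocks are given by the flow $D_tu=24g\,u^2u'$. These blocks are injective for all $s\in\C$ and $g\neq0$, by Lemma~\ref{lem:hopf} at $u_0=1$.

Choose a maximal minor that is nonzero at $(s_0,g_0)$. Wherever this minor is nonzero, Cramer's rule expresses any solution by fixed regular functions. By \eqref{eq:wick}, the coefficient $[p^{s+1-j}]\langle X\rangle_p$ is polynomial in $s$, $g$ and the coefficients of $X_2,\dots,X_j$.
\end{proof}

\subsection{Step 2: Charges from a lattice vertex algebra}

Let $g\geq2$ be an even integer. Then $\mathcal H$ is the neutral part of the lattice vertex algebra generated by $e^{\pm\varphi}$. We grade this algebra by the conformal vector $u^2/(4g)$, so that $S_\pm=\int e^{\pm\varphi}$ have spin $g-1$. The charge $S_+$ commutes with $I_3$, because $e^\varphi$ is primary of weight $1$ for $\omega$. So does $S_-$, because \eqref{eq:I3} is even in $u$.

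Split the Lie algebra generated by $S_\pm$ according to the sign of the lattice degree. With formal variables $a,b$, we can solve order by order for a factorization
\[
e^{aS_+}e^{bS_-}=e^{X^-}\exp\Big(\sum_{\nu\geq1}(ab)^\nu X^{(\nu)}\Big)e^{X^+}.
\]
Here $X^+$ and $X^-$ have positive and negative lattice degrees. Each $X^{(\nu)}$ lies in $\LL(\mathcal H)$, has spin $2\nu(g-1)$, and commutes with $I_3$.

The lattice algebra acts on the sum of the Fock modules with $p\in\Z$. The operators $S_\pm$ shift $p$ by $\pm2g$ and preserve the energy, whose minimum in the module $p$ is $p^2/(4g)$. For $p\geq0$, it follows that $X^+$ kills $v_p$ and that the image of $X^-$ has no component along $v_p$. Setting $H_\nu(p)=\langle X^{(\nu)}\rangle_p$, we obtain
\[
\exp\Big(\sum_{\nu\geq1}t^\nu H_\nu(p)\Big)v_p=\sum_{\nu\geq0}\frac{t^\nu}{\nu!^2}S_+^\nu S_-^\nu v_p.
\]
Energy conservation also gives $S_-^\nu v_p=0$ for $0\leq p<\nu g$, whereas $S_+S_-v_g=\pm v_g$. Thus the sequence $(H_\nu)$ has three properties:
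\begin{enumerate}
\item[(a)] $H_\nu$ is an odd polynomial of degree at most $2\nu(g-1)+1$;
\item[(b)] $[t^\nu]\exp\big(\sum_it^iH_i(p)\big)=0$ for $p=0,1,\dots,\nu g-1$;
\item[(c)] $H_1\neq0$.
\end{enumerate}

\begin{lem}\label{lem:zeros}
These properties determine $(H_\nu)$ up to a rescaling of $t$.
\end{lem}

\begin{proof}
They force $H_1$ to be a nonzero multiple of $\prod_{|i|<g}(p+i)$. For $\nu\geq2$, they determine $H_\nu$ at the $2\nu g-1$ integers $|p|<\nu g$ in terms of $H_1,\dots,H_{\nu-1}$. This number exceeds the degree bound.
\end{proof}

\subsection{Step 3: A residue formula}

We now construct a second sequence with properties (a)--(c). The sum that appears is of the type obtained with Jack polynomials in \cite{FLS95}. Put
\[
w(y)=\prod_\pm\frac{\Gamma(y\pm p/2+g/2)}{\Gamma(y\pm p/2+1-g/2)},
\]
and let $\tau$ be the shift $y\mapsto y+1$. For integers $r,\nu\geq0$, let $\Sym_{r,\nu}(A,B)$ be the average of all words with $r$ letters $A$ and $\nu$ letters $B$. Define $F_{r,\nu}$ by
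\[
\Sym_{r,\nu}(\tau,w\tau^{1-g})=F_{r,\nu}(y)\,\tau^{r-\nu(g-1)}.
\]
So $F_{r,\nu}$ is the average of $\prod_{i=1}^\nu w(y+\xi_i)$, where $\xi_i$ is the total shift to the left of the $i$th letter $w\tau^{1-g}$.

The average of any product of power sums of the $\xi_i$ is polynomial in $r,\nu,g$. To see this, label the letters and order them uniformly at random. Expand the product as a sum over tuples of letters. Tuples with a given pattern of types and repetitions have the same expectation, and their number is a product of falling factorials in $r$ and $\nu$. Stirling's series therefore gives an expansion by homogeneous degree,
\begin{equation}\label{eq:F}
F_{r,\nu}=\sum_{j\geq0}\Delta^{\nu(g-1)-j}N_j(y,p),\qquad\Delta=y^2-\frac{p^2}4.
\end{equation}
Here $N_j$ is a homogeneous polynomial of degree $j$, even in $p$, with coefficients polynomial in $r,\nu,g$, and $N_0=1$. We use \eqref{eq:F} to define $F_{r,\nu}$ for complex $r,\nu$, as a formal series at $y=\infty$.

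\begin{lem}\label{lem:residue}
For $s=2d-1$ and $g\neq0,1$,
\[
(4g)^d\langle I_s\rangle_p=\frac{(-4)^d}{\binom{s/2}d}\,[y^{-1}]F_{r,\nu}(y),\qquad r=\frac s2,\quad\nu=\frac r{g-1}.
\]
\end{lem}

\begin{proof}
First take $g\geq2$ even, $p\in\Z_{\geq0}$ and $y\in p/2+\Z$. Then $w$ is a polynomial, which vanishes at the lattice points with $|y\pm p/2|<g/2$. Let $\widetilde w$ equal $w$ for $|y|\leq p/2$ and zero elsewhere. On a sufficiently long finite interval of the lattice,
\[
\Xi:=\det\big(1-\tau+t\widetilde w\tau^{1-g}\big)=\sum_{\nu\geq0}t^\nu\sum_{y_{i+1}\geq y_i+g}\widetilde w(y_1)\cdots\widetilde w(y_\nu).
\]
Indeed, a simple cycle with steps $+1$ and $1-g$ has one downward step and occupies $g$ consecutive sites. Set $\widetilde H_\nu=[t^\nu]\log\Xi$. Since $\widetilde w$ is supported on $|y|\leq(p-g)/2$, properties (b) and (c) hold.

We check (a). Put $r=\nu(g-1)$. Expanding $\log\det$ in traces shows that $\widetilde H_\nu$ is a nonzero constant times the average over words of
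\[
\sum_y\prod_{i=1}^\nu\widetilde w(y+\xi_i).
\]
In cyclic order the $\xi_i$ decrease by at most $g-1$ at each step. So the sites of a nonzero product $\prod w(y+\xi_i)$ cannot lie on both sides of $p/2$, or on both sides of $-p/2$. The last sum is therefore
\begin{equation}\label{eq:sum}
\sum_{y=-p/2}^{p/2}\ \prod_{i=1}^\nu w(y+\xi_i-\xi_1).
\end{equation}
The summand is a polynomial of total degree $2r$ in $(y,p)$. It is even in $p$ and vanishes at both endpoints. We may thus give the endpoints weight $1/2$, and write \eqref{eq:sum} as $G(p/2,p)-G(-p/2,p)$. The polynomial $G$ has degree $2r+1$ and is even in its second argument. This proves (a).

By Lemma~\ref{lem:zeros}, $H_\nu$ is a nonzero multiple of $\widetilde H_\nu$. Within bounded distance of the endpoints, the summand of \eqref{eq:sum} and its $y$-derivatives are $O(p^r)$ as $p\to\infty$. The Euler--Maclaurin formula gives
\[
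H_\nu(p)=C\int_{-p/2}^{p/2}F_{r,\nu}(y)\,dy+O(p^r),\qquad C\neq0.
\]
In particular $X^{(\nu)}$ can be made monic. For $j\leq r$, the coefficient of $p^{2r+1-j}$ in the eigenvalue of this monic charge is
\begin{equation}\label{eq:ratio}
\int_{-1}^1(y^2-1)^{r-j}N_j(y,2)\,dy\Big/\int_{-1}^1(y^2-1)^r\,dy.
\end{equation}
Odd powers of $y$ in $N_j$ contribute zero. A power $y^{2a}$, where $2a\leq j$, contributes
\begin{equation}\label{eq:beta}
(-1)^j\,\frac{(1/2)_a\,(r+1)_{-j}}{(r+3/2)_{a-j}},\qquad(z)_m=\frac{\Gamma(z+m)}{\Gamma(z)}.
\end{equation}
So \eqref{eq:ratio} is a rational function of $(r,g)$, regular when $r\notin\Z$ and $g\neq1$.

The points $(s,g)=(2\nu(g-1),g)$, with $g$ even and $\nu\geq j$, are Zariski dense in $\C^2$. Hence this rational function equals the function $\epsilon_j(2r,g)$ of Lemma~\ref{lem:rational}. It therefore gives the coefficient of $p^{s+1-j}$ for the monic charge $(4g)^dI_s$ as well. For $r=s/2$ with $s$ odd, the binomial theorem identifies \eqref{eq:beta} with
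\[
\frac{[y^{-1}]\,y^{2a}(y^2-1)^{r-j}}{[y^{-1}]\,(y^2-1)^r}.
\]
The denominator is $(-1)^d\binom{s/2}d$, and odd powers of $y$ again contribute zero. For each $j$, the coefficient $[y^{-1}]\Delta^{r-j}N_j$ is homogeneous of degree $s+1-j$ in $p$, just as the integral over $[-p/2,p/2]$ is. Normalizing by the term $j=0$, which is $(-1)^d\binom{s/2}d(p/2)^{s+1}$, gives the formula.\footnote{Since \eqref{eq:ratio} is evaluated at $p=2$, it is understood to be multiplied by $2^j$ when read as the coefficient of $p^{2r+1-j}$. The same factor occurs on the residue side.}
\end{proof}

\subsection{Step 4: Passage to the anharmonic oscillator}

Now take $g=1+k/2$ and $p=1/2$. By the duplication formula,
\[
w(y)=2^{-k}z^{\underline k},\qquad z=2y+\frac{k-1}2,
\]
where $z^{\underline m}=\Gamma(z+1)/\Gamma(z+1-m)$. Up to the factor $2^{-k}$, the two letters of Step~3 therefore describe the action of $x^2$ and $\partial_x^k$ on $x^z$. Define $a_j(r,\nu)$ by
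\[
\Sym_{r,\nu}(x^2,\partial_x^k)=\sum_ja_j(r,\nu)\,x^{2r-j}\partial_x^{k\nu-j}.
\]
Then $2^{k\nu}F_{r,\nu}=\sum_ja_j(r,\nu)z^{\underline{k\nu-j}}$. Comparing expansions at infinity shows that the $a_j$ are polynomials and that the identity extends to complex $r,\nu$. When $k\nu=s$, only the term $j=s+1$ has a nonzero coefficient of $z^{-1}$. Lemma~\ref{lem:residue} becomes
\begin{equation}\label{eq:weyl}
\langle I_s\rangle_{1/2}=\frac{(-1)^d}{(2k+4)^d\binom{s/2}d}\;a_{s+1}\Big(\frac s2,\frac sk\Big).
\end{equation}

For an arbitrary potential $V$, let $\sum_{j\geq0}\eta_j$ be the formal solution of
\[
\eta'+\eta^2=V+E,\qquad\eta_0=-(V+E)^{1/2},
\]
where $\eta_j$ has differential degree $j$. For $V=x^k$ and $E=1$, put $B_s=-\int_0^\infty\eta_{s+1}\,dx$.

\begin{lem}\label{lem:wkb}
If $s$ is odd and $k\nmid s$, then
\[
B_s=-\frac{\Gamma(-s/k)\,\Gamma(s/2+s/k)}{ks\,\Gamma(s/2)}\;a_{s+1}\Big(\frac s2,\frac sk\Big).
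\]
\end{lem}

\begin{proof}
Move all derivatives to the right in $\Sym_{r,\nu}(\partial^2,V)$. Sorting by the number $\beta$ of differentiated factors, the coefficient of $\partial^{2r-s-1}$ is
\[
\sum_\beta\nu^{\underline\beta}\,V^{\nu-\beta}G_\beta.
\]
Here $G_\beta$ has degree $\beta$ in $V',V'',\dots$ and differential degree $s+1$. It is polynomial in $r$ and independent of $\nu$. Set $r=s/2$. For $V=x^k$, write $G_\beta=g_\beta x^{k\beta-s-1}$, so that $g_\beta=0$ unless $k\beta>s$. The anti-automorphism of the Weyl algebra exchanging $x$ and $\partial_x$ gives
\[
a_{s+1}(s/2,\nu)=\sum_\beta g_\beta\,\nu^{\underline\beta}.
\]

Let $L=\partial^2-V$, and expand $\eta$ in powers of $\xi=-\sqrt E$. For $i\geq1$, the coefficient of $\xi^{-i}$ equals $-\frac1i[\partial^{-1}]L^{i/2}$ up to a total derivative \cite{Wil81}. The part of $L^{r+\nu}$ of degree $\nu$ in $V$ is $(-1)^\nu\binom{r+\nu}\nu\Sym_{r,\nu}(\partial^2,V)$. This remains true for $r=s/2$, since the coefficients on both sides are polynomial in $r$. Summing over $i=s+2\nu$ yields
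\[
\eta_{s+1}\equiv\frac1s\sum_\beta G_\beta\,\partial_V^\beta(V+E)^{-s/2},
\]
in the sense that both sides have the same variational derivative.

By the reduction used in Step~1, their difference is the derivative of a finite sum of terms $K_\beta\,(V+E)^{-s/2-\beta}$. Each $K_\beta$ has degree $\beta$ in the derivatives of $V$ and differential degree $s$. For $V=x^k$, it is a polynomial in $x$ proportional to $x^{k\beta-s}$. These terms vanish at $x=0$ because $k\nmid s$, and they tend to zero at infinity. The lemma now follows from the beta integral
\[
\int_0^\infty x^{k\beta-s-1}\,\partial_V^\beta(V+1)^{-s/2}\Big|_{V=x^k}dx=\frac{\Gamma(-s/k)\,\Gamma(s/2+s/k)}{k\,\Gamma(s/2)}\Big(\frac sk\Big)^{\underline\beta}.\qedhere
\]
\end{proof}

\subsection{Step 5: Integral equations for the Wronskians}

The functional relations in this step are those of \cite{Sib75,DT99}. The asymptotics of $\psi$ give $\Wr(\psi_j,\psi_{j+1})=2i$, and we have $\psi_{j+k+2}=-\psi_j$. Hence $T_0=T_k=1$, and the Pl\"ucker relation reads
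\begin{equation}\label{eq:T}
T_a(\zeta E)\,T_a(\zeta^{-1}E)=1+T_{a-1}(E)\,T_{a+1}(E).
\end{equation}
Put $Q(E)=\psi(0,E)$ and $M(E)=-\psi'(0,E)/Q(E)$. Evaluating the Wronskian at $x=0$ gives, with $\alpha=\pi(k-2a)/(k+2)$,
\begin{equation}\label{eq:TQ}
T_a(E)=\tfrac12\,Q(e^{i\alpha}E)\,Q(e^{-i\alpha}E)\Big(e^{i\alpha/2}M(e^{-i\alpha}E)+e^{-i\alpha/2}M(e^{i\alpha}E)\Big).
\end{equation}
In particular,
\[
T_a=T_{k-a},\qquad T_a(0)=\frac{\sin(\pi(a+1)/(k+2))}{\sin(\pi/(k+2))}.
\]

\begin{lem}\label{lem:nozero}
For $1\leq a\leq k-1$, the function $T_a$ has no zeros in the closed sector $|\arg E|\leq2\pi/(k+2)$, and is positive for $E\geq0$.
\end{lem}

\begin{proof}
Multiplying \eqref{eq:ode} by $\overline\psi$ and integrating gives
\[
-\psi'(0,E)\,\overline{Q(E)}=\int_0^\infty\big(|\psi'|^2+x^k|\psi|^2\big)dx+E\int_0^\infty|\psi|^2dx.
\]
Off the negative real axis, it follows that $Q(E)\neq0$ and that $M(E)$ is a positive combination of $1$ and $E$. In our sector, $|\alpha|+|\arg E|<\pi$ and $|\alpha|/2+|\arg E|\leq\pi/2$. So both factors $Q$ in \eqref{eq:TQ} are nonzero, and the last factor has positive real part. For $E\geq0$, complex conjugation then gives $T_a(E)>0$.
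\end{proof}

For $|\arg E|\leq\pi-\varepsilon$, equation \eqref{eq:ode} has no turning point on $x\geq0$, and $\operatorname{Re}(x^k+E)^{1/2}>0$ there. The WKB expansion of the decaying solution is therefore valid uniformly on this half-line as $E\to\infty$ \cite[Chapter 2]{Fed93}. At $x=0$ it gives
\[
\log Q\sim-\tfrac14\log E+\kappa\lambda+\sum_{s\geq1}B_s\lambda^{-s},\qquad\kappa=\int_0^\infty\big(\sqrt{x^k+1}-x^{k/2}\big)dx>0.
\]
Moreover, $E^{-1/2}M(E)$ has an expansion in powers of $\lambda^{-k}$ with constant term $1$, because $\eta_j(0)=0$ unless $k\mid j$.

Write $\lambda=e^\theta$ and define
\[
m_a=2\kappa\sin\frac{\pi a}k,\qquad\Phi_a(\theta)=\log T_a-m_ae^\theta.
\]
By Lemma~\ref{lem:nozero} and \eqref{eq:TQ}, $\Phi_a$ is holomorphic and bounded on $|\operatorname{Im}\theta|\leq\pi/k$. As $\theta\to+\infty$ it has an asymptotic expansion in positive powers of $e^{-\theta}$. For $s=2d-1$ not divisible by $k$, the coefficient of $e^{-s\theta}$ in $\Phi_1$ is
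\begin{equation}\label{eq:coef}
C_s=2\cos\Big(\frac{\pi s}2-\frac{\pi s}k\Big)B_s=2(-1)^{d-1}\sin\frac{\pi s}k\;B_s.
\end{equation}

Let $A$ be the adjacency matrix of the path with vertices $1,\dots,k-1$. Set $\mu_a=(Am)_a=2\cos(\pi/k)\,m_a$. For real $\theta$, we have
\[
Y_a=\exp\big(\mu_ae^\theta+(A\Phi)_a\big).
\]
Put $\Psi_a=\log(1+1/Y_a)$. Relation \eqref{eq:T} and the Poisson formula for the strip give
\begin{equation}\label{eq:tba}
\Phi=K*(A\Phi+\Psi),\qquad K(\theta)=\frac k{4\pi\cosh(k\theta/2)}.
\end{equation}

The kernel $K$ has integral $1/2$. So $\Phi\mapsto K*A\Phi$ preserves positivity and has norm $\cos(\pi/k)<1$ for the norm $\max_a\sup|\Phi_a|/m_a$. Since $\Psi>0$, iterating \eqref{eq:tba} shows that $\Phi\geq0$.

For an upper bound, let $\Phi_a^0=\log T_a(0)$. Componentwise,
\[
\Phi\leq K*\log(1+e^{A\Phi}),\qquad\Phi^0=K*\log(1+e^{A\Phi^0}).
\]
The function $\log(1+e^x)$ is increasing and $1$-Lipschitz. Hence the positive part $\delta=(\Phi-\Phi^0)_+$ satisfies $\delta\leq K*A\delta$, and so $\delta=0$. Since $Y_1=T_2$ and $T_2(0)<3$, this proves \eqref{eq:bounds}.

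Finally, write $\widehat\Phi(z)=\int_{\mathbb R}e^{z\theta}\Phi(\theta)\,d\theta$, and similarly for $\Psi$. For $0<\operatorname{Re}z<1$, equation \eqref{eq:tba} becomes
\[
\widehat\Phi(z)=\Big(2\cos\frac{\pi z}k-A\Big)^{-1}\widehat\Psi(z).
\]
By \eqref{eq:bounds}, $\widehat\Psi$ is holomorphic for $\operatorname{Re}z>0$. The asymptotic expansion of $\Phi_1$ continues $\widehat\Phi_1$ meromorphically to this half-plane, with residue $-C_s$ at $z=s$. For $k\nmid s$, the matrix $A$ has the simple eigenvalue $2\cos(\pi s/k)$. The corresponding projector has entries $\frac2k\sin\frac{\pi as}k\sin\frac{\pi bs}k$. Comparing residues gives
\[
C_s=\frac1\pi\sum_{a=1}^{k-1}\sin\frac{\pi as}k\;\widehat\Psi_a(s).
\]
On the other hand, \eqref{eq:weyl}, Lemma~\ref{lem:wkb}, \eqref{eq:coef} and the reflection formula for $\Gamma$ give
\[
\langle I_s\rangle_{1/2}=-\frac{k\,d!\,\Gamma(1+s/k)}{\sqrt\pi\,(2k+4)^d\,\Gamma(s/2+s/k)}\;C_s.
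\]
Together these two identities give \eqref{eq:formula}. \qed

\end{document}
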